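\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On monochromatic triangles in the Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
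The {\em Kneser graph} $K(n,k)$ has the $k$-element subsets of $\{1,\ldots,n\}$ as its vertices and the pairs of disjoint sets as its edges. It contains a triangle precisely when $n\ge 3k$. We show that if $k$ is sufficiently large and
\[ n\le 3k+(\log k)^{1/7}, \]
then the edges of $K(n,k)$ can be coloured with $15$ colours so that no triangle is monochromatic. Hence the multicolour Kneser Ramsey number of the triangle is not $3k+O(1)$. Earlier lower bounds exceeded $3k$ only by a constant depending on the number of colours. It follows that the theorems of Lov\'asz and of Alon, Frankl and Lov\'asz on vertex-colourings, in which a bounded number of spare points suffices for every $k$, have no analogue for edge-colourings.

P\'alv\"olgyi \cite{Pal} recently proved that boundedly many spare points force two consecutive arcs of some triangle to have the same colour. Our result shows that this cannot be extended to all three sides.
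\end{abstract}

\section{Introduction}

Let $[n]:=\{1,\ldots,n\}$, and let $\binom{[n]}{k}$ denote the family of its $k$-element subsets. In the {\em Kneser graph} $K(n,k)$, the vertex-set is $\binom{[n]}{k}$ and adjacency means disjointness. A triangle thus consists of three pairwise disjoint $k$-sets, and leaves $n-3k$ points of the ground set spare.

Lov\'asz \cite{Lov} proved that every $q$-colouring of the vertices of $K(2k+q-1,k)$ has a monochromatic edge. Alon, Frankl and Lov\'asz \cite{AFL} extended this to larger cliques; in particular, every $q$-colouring of the vertices of $K(3k+2q-2,k)$ has a monochromatic triangle. In both theorems the number of spare points does not depend on $k$. This paper concerns the corresponding problem for edge-colourings. Let $R_k(q)$ be the least $n$ such that every $q$-colouring of the edges of $K(n,k)$ contains a monochromatic triangle. Thus $R_1(q)$ is the classical $q$-colour Ramsey number of the triangle, and $3k\le R_k(q)\le kR_1(q)$.

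\begin{question}\label{q:main}
Is there, for each $q$, a constant $C(q)$ such that $R_k(q)\le 3k+C(q)$ for all $k$?
\end{question}

A positive answer would combine Ramsey's theorem for triangles with the uniformity in $k$ of the Alon--Frankl--Lov\'asz theorem. We show that the answer is negative.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large and let $n\le 3k+(\log k)^{1/7}$. Then the edges of $K(n,k)$ can be coloured with $15$ colours so that no triangle is monochromatic.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $q\ge 15$ we have $R_k(q)>3k+(\log k)^{1/7}$ for all sufficiently large $k$. In particular, $R_k(q)-3k\to\infty$ as $k\to\infty$.
\end{corollary}

The coefficient $3$ cannot be increased. As we explain in Section~\ref{sec:upper}, the homogeneous dual Ramsey theorem of Hubi\v{c}ka, Kone\v{c}n\'y, Soki\'c and Todor\v{c}evi\'c \cite{HKST} quickly gives $R_k(q)=3k+o(k)$ for each fixed $q$. So for $q\ge15$, the number of spare points needed is unbounded but sublinear. Our argument does not decide Question~\ref{q:main} for the individual values $2\le q\le 14$.

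Ramsey numbers of Kneser graphs were introduced, for two and for several colours, by Heath, McCourt, Parker, Schwieder and Zerbib \cite{Heath}, in connection with a problem of Holmsen, Hru\v{s}\'ak and Rold\'an-Pensado. They proved that $3k+2\le R_k(2)\le 4k+2$ for $k\ge2$, and found by computer that $R_2(2)=9$. Araujo \cite{Ara} showed that forcing a red $K_s$ or a blue $K_t$, where $s\ge t$, requires $n\ge sk+(t-2)(s-1)$. A colouring in Appendix~G.3 of \cite{Pal} gives $R_k(2)\ge 3k+3$. For a fixed number of colours, these lower bounds improve on the trivial one by an additive constant.

Evidence for a positive answer to Question~\ref{q:main} came from the following recent theorem, which is proved by topological methods.

\begin{theorem}[P\'alv\"olgyi \cite{Pal}]\label{thm:shift}
If $n\ge 3k+3\cdot 2^q-2$, then for every $q$-colouring $c$ of the ordered pairs of disjoint $k$-subsets of $[n]$, there is a triangle $ABC$ of $K(n,k)$ with $c(A,B)=c(B,C)$.
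\end{theorem}

In Section~\ref{sec:shift} we compare our result with the general form of this theorem. The next definition is used throughout the proof of Theorem~\ref{thm:main}.

\begin{notation}[Close sets and clusters]\label{not:close}
Write $n=3k+d$. For finite sets $S$ and $S'$, let $\dist(S,S'):=|S\triangle S'|$, and call $S$ and $S'$ {\em close} if $\dist(S,S')\le 2d$. The {\em clusters} of a family of sets are the connected components of the graph on that family in which close sets are joined.
\end{notation}

The common neighbours of two adjacent vertices of $K(n,k)$ are the $k$-subsets of a set of size $k+d$. Consequently,
\begin{equation}\label{eq:third}
\text{any two common neighbours of the ends of an edge are close.}
\end{equation}

\subsection*{Proof strategy}
We order the vertices, and first let each vertex $A$ try to colour its edges to later vertices so that $AB$ and $AC$ differ whenever $ABC$ is a triangle. By Lov\'asz's theorem, the neighbourhood of $A$ has chromatic number $d+2$, so boundedly many colours cannot be expected to deal with all of it. However, a suitable collection of random linear forms, which we call a {\em test}, gives a proper $12$-colouring of all the neighbours except the few that {\em fail} the test (Lemma~\ref{lem:link}). It is essential that whether $B$ fails a given test depends on $B$ alone, and not on $A$.

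Different vertices use different tests, chosen according to a random function of their intersection with a short initial segment $[m]$. Suppose that the last vertex $C$ of a triangle $ABC$ fails the tests of both $A$ and $B$. If $C$ fails only a few tests in all, then $A\cap[m]$ and $B\cap[m]$ lie in a sparse random family determined by $C$. This family has small clusters (Lemma~\ref{lem:hash}), and two further colours then distinguish $AC$ from $BC$.

There remain the {\em heavy} vertices, which fail many tests. The main step is to show that these too form small clusters (Lemma~\ref{lem:heavy}). Along a long path of sets, three independent linear forms behave rather like a random walk in $\RR^3$, and return to the origin only rarely. We show that the returns are too few to keep every set on the path heavy.

Some of these ideas have precedents. Treating most of a structure at random, and the small components of the remainder separately, is familiar from Beck's work on the local lemma \cite{Beck}. The closest construction known to us is that of Gir\~ao, Hendrey, Illingworth, Lehner, Michel, Savery and Steiner \cite{Gir}. They found graphs of large chromatic number together with a tournament on the vertices in which every out-neighbourhood induces a bipartite graph; so there too, each pair of vertices is dealt with by one of its two members. Their graph can be chosen for the purpose, whereas ours is prescribed. Finally, the small clusters in Lemma~\ref{lem:heavy} are reminiscent of the isolated solutions of the symmetric binary perceptron \cite{PX}. We use no results from these three papers.

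\section{Simple colourings, an upper bound, and further questions}\label{sec:upper}

The two observations in this section put Theorem~\ref{thm:main} in context. They are not needed for its proof, and we claim no novelty for them. The first illustrates the kind of colouring used in \cite{Ara,Heath,Pal}, which inspects only boundedly many points of the ground set.

\begin{example}[A bounded number of spare points]
Let $q\ge2$, let $d=R_1(q-1)-3$ and let $n=3k+d$. Label each vertex $A$ by the least element of $A\cap[d+1]$, or by $0$ if there is none. There are $d+2<R_1(q-1)$ labels, so the pairs of distinct labels have a $(q-1)$-colouring with no monochromatic triangle. Use this to colour the edges whose ends have distinct labels. In any other edge both ends are labelled $0$; give these edges colour $q$. Every triangle covers a point of $[d+1]$, so its vertices are not all labelled $0$. Hence $R_k(q)\ge 3k+R_1(q-1)-2$.
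\end{example}

For the upper bound we quote the following theorem. (An independent announcement by Bourneuf, Kiladjian and Thomass\'e is reported in \cite{HKST}.) An {\em $s$-equipartition} is a partition into $s$ classes of equal size.

\begin{theorem}[\cite{HKST}, Theorem 2]\label{thm:dual}
For all positive integers $q,s,t$ with $s\mid t$, there is a multiple $N$ of $t$ with the following property. For every $q$-colouring of the $s$-equipartitions of $[N]$, there is a $t$-equipartition of $[N]$ such that all $s$-equipartitions coarser than it have the same colour.
\end{theorem}

\begin{example}[Sublinearly many spare points suffice]
Fix $a\ge1$ and apply Theorem~\ref{thm:dual} with $s=3a+1$ and $t=(3a+1)(a+1)$. Put $k_0=aN/s$, and take any $q$-colouring of the edges of $K(N,k_0)$. List the classes of each $s$-equipartition as $P_0,\ldots,P_{3a}$, in order of their least elements. Give the equipartition the colour of the edge joining $P_1\cup\cdots\cup P_a$ to $P_{a+1}\cup\cdots\cup P_{2a}$.

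Let $Q_0,\ldots,Q_{t-1}$ be the classes of the resulting $t$-equipartition, listed in the same way, and call them atoms. Choose disjoint sets $A_1,A_2,A_3$ avoiding $Q_0$, each a union of $a(a+1)$ atoms, such that $A_i$ contains the {\em leaders} $Q_{(i-1)a+1},\ldots,Q_{ia}$. Given $i<j$, form one class from $Q_0$ and the leaders of the third set. Split each of $A_i$ and $A_j$ into $a$ classes of $a+1$ atoms, with one leader in each class. Split the remaining atoms into $a$ classes of $a+1$ atoms. This $s$-equipartition has the colour of $A_iA_j$, so the triangle $A_1A_2A_3$ is monochromatic.

For any $k$, replacing each point by $\lceil k/k_0\rceil$ copies and passing to $k$-subsets gives a homomorphism $K(N,k_0)\to K(\lceil k/k_0\rceil N,k)$. Therefore $R_k(q)\le(3+1/a)k+N$. Since $a$ was arbitrary, $R_k(q)=3k+o(k)$.
\end{example}

The following questions remain.

\begin{question}
What is the least $q$ for which $R_k(q)-3k$ is unbounded? In particular, is $R_k(2)=3k+O(1)$? For fixed $q\ge15$, what is the order of growth of $R_k(q)-3k$?
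\end{question}

\begin{question}
Let $s\ge4$. Is there, for each $q$, a constant $C$ such that every $q$-colouring of the edges of $K(sk+C,k)$ contains a monochromatic $K_s$, for all $k$?
\end{question}

Our proof does not apply to the second question. It relies on (\ref{eq:third}), whereas an edge of a larger clique does not approximately determine the other vertices.

\section{Gaussian sums over subsets}\label{sec:gauss}

In this section and the next, $k$ is sufficiently large, logarithms are natural, and asymptotic notation refers to $k\to\infty$. We set
\[ d:=\lfloor(\log k)^{1/7}\rfloor,\qquad n:=3k+d,\qquad h:=250d,\qquad b:=\lfloor n^{1/h}\rfloor . \]
Then
\begin{equation}\label{eq:b}
\log b=\Theta\big((\log n)^{6/7}\big)\qquad\text{and}\qquad n/2\le b^h\le n .
\end{equation}
In particular, $b$ exceeds every fixed power of $\log n$.

\subsection{Small-ball estimates}

\begin{notation}
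For $g\in\RR^n$ and $S\subseteq[n]$, write
\[ g(S):=\sum_{x\in S}g_x-\frac13\sum_{x\in[n]}g_x . \]
For a triple $G=(g_1,g_2,g_3)$ of vectors in $\RR^n$, write $G(S):=(g_1(S),g_2(S),g_3(S))\in\RR^3$. The indicator vector of $S$ is $\one_S$. For $x_1,\ldots,x_f\in\RR^n$, let $\vol(x_1,\ldots,x_f)$ be the square root of their Gram determinant.
\end{notation}

Let $g$ be a standard Gaussian vector in $\RR^n$. Then $g(S)-g(S')=\inner{g,\one_S-\one_{S'}}$ is a centred Gaussian of variance $\dist(S,S')$. If $x_1,\ldots,x_f$ are linearly independent, then the density of $(\inner{g,x_s})_{s\le f}$ is at most $(2\pi)^{-f/2}/\vol(x_1,\ldots,x_f)$. So for every $w>0$,
\begin{equation}\label{eq:smallball}
\PP\big(|\inner{g,x_s}|\le w\text{ for all }s\in[f]\big)\le\frac{w^f}{\vol(x_1,\ldots,x_f)} .
\end{equation}
To use this, we need to find a large volume among many well-separated sets.

\begin{lemma}[Separated sets span a large volume]\label{lem:volume}
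Let $f\ge1$, let $M=2^{f+1}f!$ and let $D>0$. Any family of $2M^f$ subsets of $[n]$ at pairwise distances at least $D$ contains sets $S_0,\ldots,S_f$ with
\[ \vol(\one_{S_1}-\one_{S_0},\ldots,\one_{S_f}-\one_{S_0})\ge\big(\sqrt D/4\big)^f . \]
\end{lemma}

\begin{proof}
Call the family $\mathcal S_1$. For $t=1,\ldots,f$ in turn, choose distinct $P_t,P_t'\in\mathcal S_t$, and put
\[ y_t:=\one_{P_t}-\one_{P_t'},\qquad \psi_t(S):=\frac{\inner{y_t,\one_S-\one_{P_t'}}}{\norm{y_t}_2^2} . \]
Here $\psi_t(S)$ is the proportion of points of $P_t\triangle P_t'$ at which $S$ agrees with $P_t$. So $0\le\psi_t\le1$, $\psi_t(P_t)=1$ and $\psi_t(P_t')=0$. By the pigeonhole principle, there is $\mathcal S_{t+1}\subseteq\mathcal S_t$ of size at least $|\mathcal S_t|/M$ on which $\psi_t$ varies by at most $1/M$. All the families $\mathcal S_t$ have at least two members, so the process can be completed.

Take $S_0\in\mathcal S_{f+1}$, and choose $S_t\in\{P_t,P_t'\}$ with $|\psi_t(S_t)-\psi_t(S_0)|\ge1/2$. Let $x_s:=\one_{S_s}-\one_{S_0}$, and consider the $f\times f$ matrix with entries
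\[ a_{ts}:=\psi_t(S_s)-\psi_t(S_0)=\inner{y_t,x_s}/\norm{y_t}_2^2 . \]
We have $|a_{ts}|\le1$ and $|a_{tt}|\ge1/2$. If $s>t$, then $S_s,S_0\in\mathcal S_{t+1}$, so $|a_{ts}|\le1/M$. Each term of the determinant other than the diagonal one involves an entry with $s>t$. Hence $|\det(a_{ts})|\ge2^{-f}-f!/M=2^{-f-1}$. By the Cauchy--Binet formula and the inequalities of Cauchy--Schwarz and Hadamard,
\[ 2^{-f-1}\prod_{t=1}^f\norm{y_t}_2^2\le\big|\det(\inner{y_t,x_s})\big|\le\vol(x_1,\ldots,x_f)\prod_{t=1}^f\norm{y_t}_2 . \]
Since $\norm{y_t}_2\ge\sqrt D$, the lemma follows.
\end{proof}

\subsection{Three Gaussian sums rarely return}

\begin{definition}[Fans and regularity]\label{def:fan}
Let $\rho$ be a positive integer. A {\em $\rho$-fan} is a sequence $(V;V_1,\ldots,V_b)$ of subsets of $[n]$ such that
\[ \dist(V,V_a)\le3b\rho\quad\text{and}\quad\dist(V_a,V_{a'})\ge|a-a'|\rho\qquad\text{for all }a,a'\in[b]. \]
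A triple $G$ of vectors in $\RR^n$ is {\em regular} on this fan if
\begin{enumerate}[label=(\roman*)]
\item $\norm{G(V_a)-G(V)}_\infty\le\sqrt{b\rho}\,\log n$ for every $a\in[b]$; and
\item for every $z\in\RR^3$, at most $b^{1/h}$ indices $a$ satisfy $\norm{G(V_a)-z}_\infty\le2\sqrt\rho\,\log n$.
\end{enumerate}
\end{definition}

Whether $G$ is regular depends on the fan only through $\rho$ and the differences $\one_{V_a}-\one_V$. This will matter when we take a union bound over fans.

\begin{lemma}[Few returns along a fan]\label{lem:fan}
Fix a $\rho$-fan, and let $G$ be a triple of independent standard Gaussian vectors. Then $G$ is regular on the fan with probability at least $1-n^{-4}$.
\end{lemma}

\begin{proof}
Each coordinate of $G(V_a)-G(V)$ has variance at most $3b\rho$. So (i) fails with probability at most $6b\exp(-(\log n)^2/6)\le n^{-5}$.

For (ii), let $f:=60h^2$ and $r:=2(2^{f+1}f!)^f$. Define real numbers $j_0:=b^{1/(2h)}$ and $j_{l+1}:=j_l^{5/4}$, and let $L$ be least such that $j_L\ge b$. Then $L=O(\log h)$, so
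\[ \log(r^L)=O\big(h^4(\log h)^2\big)=(\log n)^{4/7+o(1)},\qquad\text{whereas}\qquad \log j_0=\Theta\big((\log n)^{5/7}\big). \]
In particular,
\begin{equation}\label{eq:scales}
r^L(j_0+1)\le j_0^2=b^{1/h}.
\end{equation}

Suppose that (ii) fails for some $z$, and let $I\subseteq[b]$ be the corresponding set of more than $b^{1/h}$ indices. We claim that for some $l<L$, there are $r$ elements of $I$ which differ pairwise by at least $j_l$ and lie in an interval of length $j_{l+1}$. (All intervals here have the form $[x,y)$.) If not, then for each $l<L$ the greedy algorithm covers the part of $I$ in any interval of length $j_{l+1}$ by fewer than $r$ intervals of length $j_l$. This gives $|I|\le r^L(j_0+1)$, contrary to (\ref{eq:scales}), and proves the claim.

Write $j=j_l$, and apply Lemma~\ref{lem:volume} with $D=j\rho$ to the sets indexed by these $r$ elements. We obtain $a_0,\ldots,a_f\in I$ such that
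\begin{equation}\label{eq:tuple}
|a_s-a_0|\le j^{5/4}\ \text{ for all }s,\qquad
\vol\big(\one_{V_{a_1}}-\one_{V_{a_0}},\ldots,\one_{V_{a_f}}-\one_{V_{a_0}}\big)\ge\big(\sqrt{j\rho}/4\big)^f .
\end{equation}
As these indices lie in $I$, we also have
\begin{equation}\label{eq:near}
\norm{G(V_{a_s})-G(V_{a_0})}_\infty\le4\sqrt\rho\,\log n\quad\text{for all }s .
\end{equation}
Condition (\ref{eq:tuple}) does not involve $G$, and at most $b(3j^{5/4})^f$ tuples in $[b]^{f+1}$ satisfy it. For each of them, (\ref{eq:smallball}) applied to the three independent vectors of $G$ shows that (\ref{eq:near}) has probability at most $(16\log n/\sqrt j)^{3f}$. Since $j_0$ exceeds every fixed power of $\log n$, the probability that (ii) fails is at most
\[ \sum_{l<L}b\Big(3(16\log n)^3j_l^{-1/4}\Big)^f\le Lb\,j_0^{-f/5}=Lb^{1-6h}\le n^{-5}, \]
by (\ref{eq:b}).
\end{proof}

\begin{remark}
This is where three dimensions are used. Each further return has probability about $j^{-3/2}$, and there are only about $j^{5/4}$ places where it can occur.
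\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Since $K(n',k)$ is a subgraph of $K(n,k)$ for $n'\le n$, it suffices to treat the value $n=3k+d$ fixed in Section~\ref{sec:gauss}. From now on, `vertex' and `triangle' refer to $K(n,k)$.

\subsection{Colouring most of a neighbourhood}

If $g$ is a standard Gaussian vector and $A$ is a vertex, then $g(A)$ is a centred Gaussian of variance $\sigma^2:=(n+3k)/9\sim2n/9$. Let $\Psi(x)$ be the probability that a standard Gaussian variable exceeds $x$. Put $\kappa:=\lceil(\log n)^2\rceil$, define $\lambda>0$ by $\Psi(2\lambda)=1/(6\kappa)$, and set
\[ \theta:=\lambda\sigma,\qquad\Delta:=d\log n . \]
Since $\log\Psi(x)\sim-x^2/2$ as $x\to\infty$, we have
\begin{equation}\label{eq:lambda}
\Psi(\lambda)=\kappa^{-1/4+o(1)}\ge\kappa^{-1/2}.
\end{equation}

\begin{definition}[Tests]
A {\em test} $\tau$ consists of a triple $G=(g_1,g_2,g_3)$ of vectors in $\RR^n$, together with vectors $u_{t,j}\in\RR^n$ for $t\in\{4,5,6\}$ and $j\in[\kappa]$. It is {\em bounded} if all entries of these vectors have absolute value at most $\log n$. Given a test $\tau$, we use the following terms.
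\begin{itemize}
\item The test {\em suits} a vertex $A$ if $\norm{G(A)}_\infty\le1$ and $u_{t,j}(A)\ge-2\theta$ for all $t$ and $j$.
\item For $t\in\{1,2,3\}$, a vertex $B$ is {\em $t$-clear} if $|g_t(B)|>\Delta$.
\item For $t\in\{4,5,6\}$, a vertex $B$ is {\em $t$-clear} if $|u_{t,j}(B)-\theta|>\Delta$ for every $j$, and $u_{t,j}(B)>\theta$ for at least one $j$.
\item A vertex {\em fails} $\tau$ if it is not $t$-clear for any $t\in[6]$.
\end{itemize}
In a {\em random test}, all the vectors are independent standard Gaussian vectors.
\end{definition}

\begin{lemma}[Twelve colours for the neighbours that do not fail]\label{lem:link}
Let $\tau$ be a bounded test which suits $A$. Then one can assign a colour $c_A(B)\in[12]$ to each neighbour $B$ of $A$ that does not fail $\tau$, in such a way that $c_A(B)\ne c_A(C)$ whenever $ABC$ is a triangle and neither $B$ nor $C$ fails $\tau$.
\end{lemma}

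\begin{proof}
Fix a linear order on the subsets of $[\kappa]$. For a neighbour $B$ of $A$ and $t\in\{4,5,6\}$, put
\[ J_t(B):=\{j:\ u_{t,j}(B)>\theta\},\qquad J_t^*(B):=\{j:\ -u_{t,j}(A)-u_{t,j}(B)>\theta\}. \]
We identify $[12]$ with $[6]\times\{+,-\}$. The first coordinate of $c_A(B)$ is the least $t$ for which $B$ is $t$-clear. If $t\le3$, the second coordinate is the sign of $g_t(B)$. If $t\ge4$, it is $+$ when $J_t(B)$ precedes $J_t^*(B)$, and $-$ otherwise.

Let $ABC$ be a triangle in which $B$ and $C$ receive the same first coordinate $t$. For any vector $v$ of the test, $-(v(A)+v(B)+v(C))$ is the sum of the entries of $v$ at the $d$ spare points. Hence
\begin{equation}\label{eq:sum}
|v(A)+v(B)+v(C)|\le\Delta .
\end{equation}
If $t\le3$, then $|g_t(B)+g_t(C)|\le\Delta+1\le2\Delta$. Both terms exceed $\Delta$ in absolute value, so they have opposite signs.

Suppose that $t\ge4$. By (\ref{eq:sum}), the number $-u_{t,j}(A)-u_{t,j}(B)$ is within $\Delta$ of $u_{t,j}(C)$, which is more than $\Delta$ away from $\theta$. So $J_t^*(B)=J_t(C)$, and likewise $J_t^*(C)=J_t(B)$. An index $j\in J_t(B)\cap J_t(C)$ would give
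\[ u_{t,j}(A)+u_{t,j}(B)+u_{t,j}(C)>-2\theta+2(\theta+\Delta)=2\Delta, \]
contrary to (\ref{eq:sum}). Thus $J_t(B)$ and $J_t(C)$ are disjoint. They are also non-empty, and hence distinct. So $B$ and $C$ again receive opposite signs.
\end{proof}

\begin{lemma}[Failing is much rarer than being suited]\label{lem:prob}
Fix a vertex $A$. A random test suits $A$ with probability at least $n^{-3/2}$, and $A$ fails it with probability at most $n^{-2.9}$.
\end{lemma}

\begin{proof}
We have $\PP(|g_t(A)|\le1)\sim2/(\sigma\sqrt{2\pi})\sim3/\sqrt{\pi n}$. Independently of $G$, the $3\kappa$ inequalities $u_{t,j}(A)\ge-2\theta$ all hold with probability at least $1-3\kappa\Psi(2\lambda)=1/2$. The first assertion follows, as $(3/\sqrt\pi)^3>2$.

The density of each of our Gaussian sums is at most $1/(2\sigma)$. So for $t\le3$, the probability that $A$ is not $t$-clear is at most $\Delta/\sigma$. For $t\ge4$, by (\ref{eq:lambda}), it is at most
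\[ \kappa\Delta/\sigma+(1-\Psi(\lambda))^\kappa\le\kappa\Delta/\sigma+e^{-\sqrt\kappa}\le\kappa\Delta/\sigma+1/n . \]
These six events are independent, and each has probability at most $n^{-1/2+o(1)}$.
\end{proof}

\begin{remark}
The two halves of a test have different purposes. The vectors $u_{t,j}$ create the gap between the two probabilities in Lemma~\ref{lem:prob}. The triple $G$ ensures that a test cannot be failed too often along a path.
\end{remark}

\subsection{The heavy vertices form small clusters}

There are too many long paths of close sets for a direct union bound. We shall therefore extract from a large cluster a configuration which has nearly $n$ members but can be specified with only about $hn\log n$ bits.

\begin{definition}[Fan trees]
Take a rooted tree whose root has level $h-2$, in which each node of level $j\ge1$ has $b$ ordered children of level $j-1$. There are $b^{h-2-j}$ nodes of level $j$, and those of level $0$ are the leaves. A {\em fan tree} is an assignment of a vertex of $K(n,k)$ to each node, such that each node of level $j\ge1$, followed by its children, forms a $b^j$-fan.
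\end{definition}

We speak of a node as if it were the vertex assigned to it. Different nodes may be assigned the same vertex, and are then counted separately. Let
\[ H:=\lceil n^{1/4}\rceil\qquad\text{and}\qquad T:=b^5\le n^{1/(50d)} . \]

\begin{lemma}[Choosing the tests]\label{lem:tests}
There is a collection of tests, divided into $H$ {\em pools}, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every test is bounded.
\item For every vertex $A$, every pool contains a test which suits $A$.
\item For every $\rho\ge1$ and every $\rho$-fan, at most $4b^2\rho$ tests have a triple $G$ which is not regular on the fan.
\item For every fan tree, at most $n(\log n)^2$ tests are failed by at least one of its leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each pool consist of $\lceil n^{5/2}\rceil$ random tests, all independent. The total number $N$ of tests is at most $2n^{11/4}$. We show that each property holds with probability $1-o(1)$.

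For (a), there are polynomially many entries, and each exceeds $\log n$ in absolute value with probability at most $2\exp(-(\log n)^2/2)$.

For (b), Lemma~\ref{lem:prob} shows that a given pool has no test suiting a given vertex with probability at most $e^{-n}$. There are at most $2^nH$ choices of vertex and pool.

For (c), fix a $\rho$-fan. By Lemma~\ref{lem:fan}, the probability that at least $4b^2\rho$ of the triples are not regular on it is at most $(Nn^{-4})^{4b^2\rho}\le n^{-4b^2\rho}$. This event depends on the fan only through the $b$ vectors $\one_{V_a}-\one_V\in\{-1,0,1\}^n$, each of which has at most $3b\rho$ non-zero entries. There are at most $(2n+1)^{3b^2\rho}$ choices for these vectors. So (c) fails with probability at most
\[ \sum_{\rho\ge1}\left(\frac{(2n+1)^3}{n^4}\right)^{b^2\rho}=o(1). \]

For (d), we first count the fan trees. Given a node of level $j$, its children can be chosen in at most $(n+1)^{3b^{j+2}}$ ways. So given all the nodes of level $j$, those of level $j-1$ can be chosen in at most $(n+1)^{3b^h}\le(n+1)^{3n}$ ways. The number of fan trees is therefore at most
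\[ 2^n(n+1)^{3nh}=\exp\big(o(n(\log n)^2)\big). \]
For a fixed fan tree, the number of tests failed by some leaf is binomially distributed. By Lemma~\ref{lem:prob}, its mean is at most $Nb^{h-2}n^{-2.9}\le n$. It is thus at least $s:=\lceil n(\log n)^2\rceil$ with probability at most $(en/s)^s\le e^{-s}$. A union bound completes the proof.
\end{proof}

Fix such a collection for the rest of this section. Call a vertex {\em heavy} if it fails more than $T$ of the tests, and {\em light} otherwise.

\begin{lemma}[Heavy clusters are small]\label{lem:heavy}
No cluster of the family of heavy vertices contains two disjoint sets.
\end{lemma}

\begin{proof}
Suppose that a cluster $\Gamma$ contains two disjoint sets. These are at distance $2k$, so every $V\in\Gamma$ is at distance at least $k$ from one of them. Take a path of close sets in $\Gamma$ from $V$ to that set. Let $\rho=b^j$ with $1\le j\le h-2$, so that $\rho\ge2d$ and $2b\rho\le k$. For $a\in[b]$, let $V_a$ be the first set on the path at distance at least $2a\rho$ from $V$. Then
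\[ 2a\rho\le\dist(V,V_a)\le(2a+1)\rho , \]
and the triangle inequality shows that $(V;V_1,\ldots,V_b)$ is a $\rho$-fan. Starting from any root in $\Gamma$ and repeating this construction, we obtain a fan tree all of whose nodes are heavy.

Let $\mathcal T$ be the set of tests failed by at least one leaf, and write $G_\tau$ for the triple of a test $\tau$. For $0\le j\le h-2$, put
\[ w_j:=2b^{(j+1)/2}\log n , \]
and let $X_j$ be the number of pairs $(V,\tau)$ such that $V$ is a node of level $j$, $\tau\in\mathcal T$ and $\norm{G_\tau(V)}_\infty\le w_j$. If a leaf $V$ fails $\tau$, then $\norm{G_\tau(V)}_\infty\le\Delta\le w_0$. All the leaves are heavy, so
\begin{equation}\label{eq:lower}
X_0>b^{h-2}T=b^{h+3}.
\end{equation}
At the root, property (d) and (\ref{eq:b}) give $X_{h-2}\le|\mathcal T|\le n(\log n)^2\le b^{h+1}$.

We now compare consecutive levels. Let $V$ be a node of level $j\ge1$, and suppose that $G_\tau$ is regular on the fan formed by $V$ and its children. By Definition~\ref{def:fan}(ii), at most $b^{1/h}$ children $V_a$ satisfy $\norm{G_\tau(V_a)}_\infty\le w_{j-1}$. If at least one does, then Definition~\ref{def:fan}(i) gives
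\[ \norm{G_\tau(V)}_\infty\le w_{j-1}+w_j/2\le w_j . \]
So the regular pairs $(V,\tau)$ contribute at most $b^{1/h}X_j$ to $X_{j-1}$. By property (c), there are at most $b^{h-2-j}\cdot4b^{j+2}=4b^h$ other pairs $(V,\tau)$ at level $j$, and each contributes at most $b$. Hence
\[ X_{j-1}\le b^{1/h}X_j+4b^{h+1}\qquad(1\le j\le h-2). \]
Iterating, we find that $X_0\le b\,(1+4h)\,b^{h+1}<b^{h+3}$. This contradicts (\ref{eq:lower}).
\end{proof}

\subsection{Assigning the tests and colouring the edges}

Let $m:=\lfloor n^{1/(20d)}\rfloor$. We call $\bar A:=A\cap[m]$ the {\em trace} of a vertex $A$. The trace will determine the pool from which $A$ takes its test.

\begin{lemma}[A few pools give small clusters]\label{lem:hash}
There is a map $\varphi$ from the subsets of $[m]$ to $[H]$ with the following property. For every $Z\subseteq[H]$ with $|Z|\le T$, any two sets in the same cluster of $\varphi^{-1}(Z)$ are at distance less than $m/3$.
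\end{lemma}

\begin{proof}
Choose the values of $\varphi$ independently and uniformly at random, and let $s:=\lceil m/(6d)\rceil$. If the conclusion fails, then there is a sequence of $s$ distinct subsets of $[m]$, with consecutive terms close, on which $\varphi$ takes at most $T$ values. The number of sequences of $s$ sets with consecutive terms close is at most
\[ 2^m(m+1)^{2ds}\le\big(2^{6d+1}n^{1/10}\big)^s . \]
On a given sequence of $s$ distinct sets, $\varphi$ takes at most $T$ values with probability at most $H^T(T/H)^s$. Now $T\le n^{1/(50d)}$, so $m/T$ exceeds every fixed power of $\log n$, and therefore $H^T\le2^s$. The conclusion thus fails with probability at most
\[ \big(2^{6d+2}\,n^{1/10+1/50-1/4}\big)^s=o(1). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\varphi$ as in Lemma~\ref{lem:hash}. For each vertex $U$, use Lemma~\ref{lem:tests}(b) to choose a test $\tau_U$ in pool number $\varphi(\bar U)$ which suits $U$. Let $c_U$ be the corresponding colouring from Lemma~\ref{lem:link}. For each light vertex $V$, let $Z_V\subseteq[H]$ index the pools containing a test that $V$ fails, and put $\mathcal Y_V:=\varphi^{-1}(Z_V)$. Then $|Z_V|\le T$, and $\bar U\in\mathcal Y_V$ whenever $V$ fails $\tau_U$.

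Fix a linear order $\prec$ on the vertices in which all heavy vertices precede all light ones. Also fix a linear order on the clusters of heavy vertices, and one on the clusters of each $\mathcal Y_V$. Call a vertex {\em wide} if its trace has more than $m/2$ elements. Colour an edge $UV$ with $U\prec V$ by the first of the following rules that applies.
\begin{enumerate}
\item If $U$ or $V$ is wide, use colour $15$.
\item If $V$ does not fail $\tau_U$, use colour $c_U(V)\in[12]$.
\item If $V$ is light, then $\bar U\in\mathcal Y_V$. Use colour $13$ if $U$ and $V$ have a common neighbour whose trace lies in a later cluster of $\mathcal Y_V$ than $\bar U$ does. Otherwise use colour $14$.
\item In the remaining case, $U$ and $V$ are both heavy. Use colour $13$ if they have a heavy common neighbour whose cluster is earlier than those of both $U$ and $V$. Otherwise use colour $14$.
\end{enumerate}

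Suppose that $ABC$ is a monochromatic triangle, with $A\prec B\prec C$. Any two wide vertices intersect, so at most one of $A,B,C$ is wide. Some edge of the triangle therefore has no wide end, and the common colour is not $15$. It follows that none of the three vertices is wide. If the colour lies in $[12]$, then neither $B$ nor $C$ fails $\tau_A$ and $c_A(B)=c_A(C)$, contradicting Lemma~\ref{lem:link}. So each of the three edges was coloured by rule 3 or rule 4.

Suppose first that $C$ is light. Then $AC$ and $BC$ were coloured by rule 3, so $\bar A,\bar B\in\mathcal Y_C$. Since $C$ is not wide and only $d$ points are spare,
\[ \dist(\bar A,\bar B)=|\bar A|+|\bar B|\ge m/2-d\ge m/3 . \]
By Lemma~\ref{lem:hash}, $\bar A$ and $\bar B$ lie in different clusters of $\mathcal Y_C$. By (\ref{eq:third}), the trace of any common neighbour of $A$ and $C$ is close to $\bar B$. If such a trace belongs to $\mathcal Y_C$, it therefore lies in the cluster of $\bar B$. Hence $AC$ has colour $13$ exactly when the cluster of $\bar A$ is earlier than that of $\bar B$. In the same way, $BC$ has colour $13$ exactly when the cluster of $\bar B$ is earlier than that of $\bar A$. These two edges thus have different colours, a contradiction.

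Finally, suppose that $C$ is heavy. Then so are $A$ and $B$, and all three edges were coloured by rule 4. By Lemma~\ref{lem:heavy}, the three vertices lie in different clusters. By (\ref{eq:third}), any heavy common neighbour of two of them lies in the cluster of the third. So exactly one edge has colour $13$, namely the edge opposite the vertex whose cluster is earliest. This contradiction completes the proof.
\end{proof}

\section{Relation to the Kneser-shift theorem}\label{sec:shift}

Theorem~\ref{thm:shift} is the case $p=3$ of the following result.

\begin{theorem}[Kneser-shift theorem, P\'alv\"olgyi \cite{Pal}]
For every prime $p$ and every $q$, there is a constant $C(p,q)$ such that the following holds whenever $n\ge pk+C(p,q)$. For every $q$-colouring $c$ of the ordered $(p-1)$-tuples of pairwise disjoint $k$-subsets of $[n]$, there are pairwise disjoint $k$-sets $A_1,\ldots,A_p$ with $c(A_1,\ldots,A_{p-1})=c(A_2,\ldots,A_p)$.
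\end{theorem}

For unordered $(p-1)$-cliques, the full Ramsey statement would ask for a $p$-clique in which all $p$ of the $(p-1)$-cliques have the same colour. Theorem~\ref{thm:main} determines when this holds with boundedly many spare points.

\begin{corollary}
Let $p\ge2$. The following statement holds if and only if $p=2$: for every $q$ there is a constant $C$ such that, for all $k$, every $q$-colouring of the $(p-1)$-cliques of $K(pk+C,k)$ admits a $p$-clique whose $(p-1)$-cliques all have the same colour. For every $p\ge3$, it already fails when $q=15$.
\end{corollary}

\begin{proof}
For $p=2$, this is Lov\'asz's theorem. Let $p\ge3$, fix $C$, let $k$ be sufficiently large and put $n=pk+C$. By Theorem~\ref{thm:main}, for each $X\subseteq[n]$ of size $3k+C$ we may choose a $15$-colouring $c_X$ of the pairs of disjoint $k$-subsets of $X$ with no monochromatic triangle. Order $\binom{[n]}{k}$ linearly. Give a clique $A_1\prec\cdots\prec A_{p-1}$ the colour $c_X(\{A_{p-2},A_{p-1}\})$, where
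\[ X=[n]\setminus(A_1\cup\cdots\cup A_{p-3}). \]
In any clique $A_1\prec\cdots\prec A_p$, consider the three $(p-1)$-cliques obtained by omitting one of the last three sets. They have the same set $X$, and their colours are those of the sides of the triangle $A_{p-2}A_{p-1}A_p$ under $c_X$. These colours are not all equal.
\end{proof}

\end{document}
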